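\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\Z}{{\mathbb Z}}

\begin{document}

\title[Rough shear flows of the $3d$ Euler equations]
{A simple proof of loss of smoothness and energy conservation for
rough shear flows of the $3d$ Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bardos and Titi showed that the shear flow of DiPerna and Majda keeps
its $C^{1,\alpha}$ regularity, that $C^{0,\alpha}$ data give
$C^{0,\alpha^2}$ solutions, and that the exponent $\alpha^2$ cannot be
improved. We read these three statements off a single identity, which
gives the modulus of continuity of the flow exactly and follows from
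the intermediate value theorem. The identity also shows that no
special shape of the data is needed for the loss of smoothness. That
rough shear flows are weak solutions, with constant energy on the
torus, is proved by one change of variables, which turns the integrand
of the weak formulation into a time derivative.
\end{abstract}

\maketitle

{\bf MSC Classification}: 35Q31, 76B03.

{\bf Keywords}: Three-dimensional Euler equations, shear flow, loss of
smoothness, modulus of continuity, conservation of energy.

\section{Introduction}\label{intro}

Two thresholds of regularity organize much of the theory of ideal
incompressible fluids. One derivative of the velocity marks the limit
of the classical theory of the Cauchy problem. One third of a
derivative marks the limit below which, as predicted by Onsager, the
energy need not be conserved (see \cite{CET}, \cite{Isett}). Solutions
below these thresholds are usually hard to construct. Bardos and Titi
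\cite{BT} observed that one explicit family sheds light on both
questions, and the purpose of this note is to simplify the proofs of
their results about it.

Let $\Omega$ be $\R^3$ or $(\R/\Z)^3$, and consider in $\Omega$ the
Euler equations
\begin{equation}\label{euler}
\partial_t u+\nabla\cdot(u\otimes u)+\nabla p=0,\qquad \nabla\cdot u=0 .
\end{equation}
The family in question is the shear flow of DiPerna and Majda
\cite{DM},
\begin{equation}\label{shear}
u(x,t)=\big(u_1(x_2),\,0,\,u_3(x_1-tu_1(x_2))\big),\qquad
u_0(x)=u(x,0).
\end{equation}
The {\it profiles} $u_1,u_3$ are real functions of one variable, of
period $1$ when $\Omega$ is the torus. Since they will not be
differentiable, (\ref{euler}) is understood as follows.

\begin{definition}\label{def}
Let $u_0\in L^2_{\rm loc}(\Omega)$ and $u\in L^2_{\rm
loc}(\Omega\times[0,\infty))$ be divergence free as distributions. We
call $u$ a weak solution of (\ref{euler}) with initial data $u_0$ if
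\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega
u\cdot\big(\partial_t\phi+(u\cdot\nabla)\phi\big)\,dx\,dt
=-\int_\Omega u_0(x)\cdot\phi(x,0)\,dx
\end{equation}
for every divergence free $\phi\in
C_c^\infty(\Omega\times[0,\infty);\R^3)$.
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 2]{BT}}]\label{thm-weak}
(i) For $u_1,u_3\in L^2_{\rm loc}(\R)$, the flow (\ref{shear}) is a
weak solution in $\R^3$ whenever it belongs to $L^2_{\rm
loc}(\R^3\times[0,\infty))$.

(ii) For all $u_1,u_3\in L^2(\R/\Z)$, the flow (\ref{shear}) is a weak
solution in $(\R/\Z)^3$, and $\int|u(x,t)|^2dx$ does not depend on
$t$.
\end{theorem}

The proviso in (i) is not written in \cite{BT}. It is required by
Definition~\ref{def}, and without it the statement is false
(Remark~\ref{proviso}). It holds, of course, for continuous profiles.

The main result of \cite{BT} is the instantaneous loss of H\"older
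regularity, Theorem~\ref{thm-loss} below. Its original proof is
already short. It treats the three assertions separately: the first is
left to the reader, the second is an estimate of a difference quotient
in $x_2$, and the third is a computation on the plane $x_1=0$, near
the point where the cusps of two chosen profiles meet. In
section~\ref{sec-loss} we observe that the usual bound for the modulus
of continuity of a composition is, for the flow (\ref{shear}), an {\it
equality}. The estimate and its sharpness thus become one statement.

Theorem~\ref{thm-weak} is needed to know that these flows are
solutions at all. In \cite{BT} it is referred to a Fubini-type lemma
for products of test functions of one variable, which is stated
without proof. The verification of the equations and the passage to
general test functions are not written out. In
section~\ref{sec-energy} we give a complete proof which handles all
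components and all test functions at once, with no density argument.
No result from the literature is used in either section.

\section{Modulus of continuity and loss of smoothness}\label{sec-loss}

To place the result, we recall some facts about the Cauchy problem in
H\"older and related spaces.

\begin{enumerate}
\item Local existence and uniqueness in $C^{1,\alpha}$, for
$0<\alpha<1$, go back to Lichtenstein \cite{Lichtenstein}. In $C^1$
the problem is ill-posed, by the work of Bourgain and Li \cite{BL} and
of Elgindi and Masmoudi \cite{EM}.

\item Following \cite{BT}, Misio{\l}ek and Yoneda used shear flows to
obtain ill-posedness in logarithmic Lipschitz spaces \cite{MY1}, and
the discontinuity of the solution map in $C^{1,\alpha}$ \cite{MY2}.

\item In $2d$, the loss of Sobolev regularity of the vorticity was
shown by Jeong \cite{Jeong}, who also reviews the shear flow examples.
The loss of a modulus of continuity of the vorticity was shown by
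Shikh Khalil \cite{SK}.
\end{enumerate}

Functions on the torus are regarded as periodic functions. For a
bounded function $F$ on $\R^d$ and $r>0$ we set
$$
m_F(r)=\sup\big\{|F(x)-F(y)|\;:\;|x-y|_\infty<r\big\},\qquad
|x|_\infty=\max_j|x_j| .
$$
Then $F\in C^{0,\beta}$ means that $F$ is bounded and $m_F(r)\le
Cr^\beta$. It is equivalent to require this for all $r$ or for small
$r$. The space $C^{1,\alpha}$ consists of the bounded $C^1$ functions
whose first derivatives are in $C^{0,\alpha}$.

\begin{theorem}[Bardos--Titi {\cite[Theorem 5]{BT}}]\label{thm-loss}
Let $u$ be the flow (\ref{shear}).

(i) If $0<\alpha\le1$ and $u_1,u_3\in C^{1,\alpha}$, then
$u(\cdot,t)\in C^{1,\alpha}$ for every $t\in\R$.

(ii) If $0<\alpha<1$ and $u_1,u_3\in C^{0,\alpha}$, then
$u(\cdot,t)\in C^{0,\alpha^2}$ for every $t\in\R$.

(iii) For each $0<\alpha<1$ there are periodic profiles such that
$u_0\in C^{0,\alpha}$, while $u(\cdot,t)\notin C^{0,\beta}$ whenever
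$t\ne0$ and $\beta>\alpha^2$.
\end{theorem}

All three parts come from the following identity.

\begin{lemma}\label{lem}
Let $f,g:\R\to\R$ be bounded and continuous, let $t\in\R$, and put
$w(x)=g(x_1-tf(x_2))$. Then for every $r>0$
\begin{equation}\label{identity}
m_w(r)=m_g\big(r+|t|\,m_f(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi(x)=x_1-tf(x_2)$ and $R=r+|t|m_f(r)$. On the convex set of
pairs $(x,y)$ with $|x-y|_\infty<r$, the continuous function
$$
\xi(x)-\xi(y)=(x_1-y_1)-t\big(f(x_2)-f(y_2)\big)
$$
has supremum $R$ and infimum $-R$, because its two terms vary
independently. Neither is attained, so its range is $(-R,R)$.
Translating $x$ and $y$ together in the $x_1$ direction adds the same
arbitrary number to $\xi(x)$ and $\xi(y)$. Hence $(\xi(x),\xi(y))$
runs over exactly the pairs $(a,b)$ with $|a-b|<R$, and both sides of
(\ref{identity}) are the supremum of $|g(a)-g(b)|$ over these pairs.
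\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loss}]
It suffices to consider the third component
$w(x)=u_3(x_1-tu_1(x_2))$. If both profiles have modulus at most
$Cr^\alpha$, then by (\ref{identity})
\begin{equation}\label{bound}
m_w(r)\le C\big(r+C|t|r^\alpha\big)^\alpha .
\end{equation}
This is $O(r^{\alpha^2})$ as $r\to0$, which is (ii).

The function $\operatorname{dist}(\cdot,\Z)^\alpha$ has modulus
exactly $r^\alpha$ for $r\le\frac12$, since $|a^\alpha-b^\alpha|\le
|a-b|^\alpha$ for $a,b\ge0$, with equality if $b=0$. When both
profiles equal this function, (\ref{bound}) is therefore an equality
for small $r$, with $C=1$. Thus $m_w(r)\ge|t|^\alpha r^{\alpha^2}$,
which is (iii).

In (i) we have $\nabla w=u_3'(x_1-tu_1(x_2))\,(1,-tu_1'(x_2),0)$ and
$m_{u_1}(r)=O(r)$. By (\ref{identity}) with $g=u_3'$, the first factor
is in $C^{0,\alpha}$. So is the second, and hence their product.
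\end{proof}

\begin{remark}
The inequality ``$\le$'' in (\ref{identity}) is the standard estimate
for a composition, and it underlies the proof of (ii) in \cite{BT}.
The cusp $|s|^\alpha$ is also taken from \cite{BT}. What is added here
is the equality, of which we know no earlier statement. Parts (i) and
(ii) imply their versions in local H\"older spaces by cutting off the
profiles, since on a bounded set $u(\cdot,t)$ involves only their
values on a bounded interval.
\end{remark}

The cusp served only as a function with a known modulus. By
(\ref{identity}), {\it any} two profiles whose moduli are comparable
to $r^\alpha$ for small $r$ give (iii), whatever the form and location
of their singularities. The power law is not essential either, as the
following by-product shows.

\begin{corollary}\label{cor}
Let $u_1=u_3=f$ be bounded and uniformly continuous, but not
Lipschitz. Then for every $t\ne0$ the third component $w$ of
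(\ref{shear}) satisfies
$$
\limsup_{r\to0}\frac{m_w(r)}{m_f(r)}=\infty .
$$
\end{corollary}

\begin{proof}
The function $m_f$ is nondecreasing and subadditive, and it tends to
$0$ with $r$; hence it is continuous. It is positive because $f$ is
not constant. Therefore $s=|t|m_f(r)$ takes all small positive values
as $r\to0$. If $m_w(r)\le Cm_f(r)$ for small $r$, then
(\ref{identity}) gives $m_f(s)\le m_w(r)\le Cs/|t|$ for all small $s$,
so that $f$ is Lipschitz.
\end{proof}

\section{Rough weak solutions and conservation of energy}
\label{sec-energy}

It is classical that, in the absence of pressure, fluid particles move
on straight lines with constant velocity. We apply the method of
characteristics along these lines. The substitution $x_1\mapsto
x_1+tu_1(x_2)$ already appears in \cite[Lemma 3]{BT}. Moving $x_3$ as
well lets us treat the system as a single equation.

\begin{proof}[Proof of Theorem \ref{thm-weak}]
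Choose Borel, everywhere finite representatives of the profiles, and
define $X_t:\Omega\to\Omega$ by
$$
X_t(a)=a+tu_0(a)=\big(a_1+tu_1(a_2),\;a_2,\;a_3+tu_3(a_1)\big).
$$
For every $t$ and every Borel function $F\ge0$ on $\Omega$,
\begin{equation}\label{lagrange}
u(X_t(a),t)=u_0(a),\qquad
\int_\Omega F(X_t(a))\,da=\int_\Omega F(x)\,dx .
\end{equation}
The first formula is read from (\ref{shear}). For the second,
integrate in $a_3$ and then in $a_1$, using translation invariance
each time.

With $F=|u(\cdot,t)|^2$ we get $\int|u(x,t)|^2dx=\int|u_0(a)|^2da$. On
the torus this is the conservation of energy, and it shows that $u\in
L^2_{\rm loc}(\Omega\times[0,\infty))$, which in (i) is assumed. The
fields $u$ and $u_0$ are divergence free, because their $j$-th
components do not depend on $x_j$.

Let $\phi\in C_c^\infty(\Omega\times[0,\infty);\R^3)$. The function
$G=u\cdot(\partial_t\phi+(u\cdot\nabla)\phi)$ is integrable. By
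(\ref{lagrange}), $G(X_t(a),t)$ is integrable too, with the same
integral, and by the chain rule
$$
G(X_t(a),t)=\frac{d}{dt}\Big[u_0(a)\cdot\phi\big(a+tu_0(a),t\big)\Big].
$$
Integrating first in $t$ and then in $a$ gives (\ref{weak}).
\end{proof}

We did not use $\nabla\cdot\phi=0$, so (\ref{euler}) holds with $p=0$.

\begin{remark}\label{proviso}
Our statements differ from the arXiv version of \cite{BT} by two
necessary corrections. First, the right-hand side of (\ref{weak}) is
printed there with a plus sign, which would exclude even nonzero
constant flows on the torus. Second, $u_1,u_3\in L^2_{\rm loc}(\R)$
does not imply $u\in L^2_{\rm loc}$. Indeed, for $u_1(s)=|s|^{-1/4}$
and $u_3(s)=s^2$ one has
$$
|u(x,t)|^2\ge\big(x_1-t|x_2|^{-1/4}\big)^4\ge\frac{t^4}{|x_2|}
\qquad\hbox{when } x_1<0<t,
$$
which is not locally integrable. Theorem~\ref{thm-weak}(i) covers
every case in which Definition~\ref{def} applies. Integrating first in
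$x_1$, one sees that its proviso holds if $u_1$ is locally bounded, or
if $\sup_y\int_y^{y+1}|u_3(s)|^2ds<\infty$.
\end{remark}

\section{Conclusion}

Each of the two theorems of Bardos and Titi on the shear flow follows
from one elementary observation.

\begin{enumerate}
\item The third component of the flow has modulus of continuity
exactly $m_{u_3}(r+|t|m_{u_1}(r))$. This gives the persistence of
$C^{1,\alpha}$ regularity, the exponent $\alpha^2$ and its sharpness.
It also shows that, for equal profiles, Lipschitz continuity is the
precise threshold for the loss of smoothness.

\item The maps $a\mapsto a+tu_0(a)$ preserve the volume and carry the
velocity unchanged. This gives the weak formulation and the
conservation of energy. Only the test function is ever differentiated,
which is why the roughness of the profiles plays no part.
\end{enumerate}

\end{document}
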